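\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\title[Quadratic ranges for ordered configuration spaces]{Quadratic ranges and the failure of higher representation stability for ordered configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in characteristic zero, when the ordered configuration spaces of a noncompact oriented manifold have the higher representation stability conjectured by Miller--Wilson. Ho obtained linear ranges by assuming that certain products in compactly supported cohomology vanish. We show that the only obstruction to his ranges is the intersection form of a highly connected manifold of even dimension. When this form has rank $\rho>0$, the range for secondary stability is quadratic: the generation degree of the $i$-th secondary module lies between $i^2/(2\rho-1)$ and $4i^2/\rho+3i$. For surfaces of positive genus, stability of every order $d\geq3$ fails. The upper bound comes from an effective bound on syzygies over the twisted algebra $\bigwedge(\Sym^2)$.
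\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $M$ be a connected noncompact manifold of dimension $n\geq2$, and let $\PConf_kM$ be the space of $k$ distinct ordered points in $M$. Church--Ellenberg--Farb \cite{CEF} proved that when $k$ is large compared with $c$, the group $H_c(\PConf_kM)$ is spanned by classes in which some point sits still near infinity. For surfaces, Miller--Wilson \cite{MW} found that the remaining classes stabilize rationally under a second operation, the insertion of an orbiting pair of points. Their proof uses a Noetherianity theorem of Nagpal--Sam--Snowden \cite{NSS} and gives no range. This leaves two questions, which are the subject of \cite[\S3.6]{MW}.
\begin{enumerate}
\item[(i)] What is the range for secondary representation stability?
\item[(ii)] Does inserting clusters of $d\geq3$ points give stability of order $d$?
\end{enumerate}
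Bibby--Gadish \cite{BG} and Ho \cite{Ho} answered these questions under hypotheses which make the modules free. Those hypotheses exclude every surface of positive genus.

\subsection{A sample theorem}
For such surfaces the answers differ from those in the free case.

\begin{thm}\label{thm:sample}
Let $M$ be a connected noncompact oriented surface of finite type and genus $g\geq1$, and write $i=2c-k$.
\begin{enumerate}
\item[(a)] If $i<0$ or $k>2i^2/g+3i$, then $H_c(\PConf_kM;\mathbb Q)$ is spanned by classes having a stationary point or an orbiting pair near infinity.
\item[(b)] For every $i\geq0$ there is a $k\geq i^2/(4g-1)$ for which this fails. It still fails if we allow the insertion of arbitrary classes from $\PConf_w\mathbb R^2$, for all $w\geq1$.
\end{enumerate}
\end{thm}

Thus the secondary stable range ends at $c=k/2+\Theta(\sqrt{gk})$ for large $k$, and higher operations do not change this order of growth. In genus zero the range is $c<2k/3$.

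\subsection{The goal of this paper}
Ho's theorem \cite[\S5.7]{Ho} assumes a condition $\mathrm T_m$: for a transferred $C_\infty$-structure on $H_c^*(M)$, the operations of arity at most $m$ with values in the top degree vanish. Translated to the homology of manifolds, it says the following. If $\mathrm T_m$ holds and $H_j(M)=0$ for $0<j<s$, then the homology of configuration spaces is free over the algebra of clusters of at most $m$ points, and its generators satisfy
\begin{equation}\label{eq:b}
c\geq bk,\qquad b=\min\Big(\frac{(n-1)m}{m+1},\,s\Big).
\end{equation}
Our goal is to remove $\mathrm T_m$ for oriented manifolds. We decide exactly when \eqref{eq:b} holds, and find the correct range, up to an absolute constant, when it does not.

\subsection{Relation to other work}
\subsubsection*{Configuration spaces}
The cases in which a linear range survives, Theorems~\ref{thm:main}(a) and~\ref{thm:MW}(a), are essentially a combination of \cite{Ho,BG} with Petersen's theorem \cite{Pet} that $i$-acyclic spaces have trivial compactly supported cochain algebras. We include the short proofs. The new results concern a nonzero intersection form. The closest earlier result there is due to Wawrykow \cite{Waw}, who showed for the once-punctured torus that the module with $i=2$ is not free and is generated by classes on at most four points.

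\subsubsection*{Nilpotent Lie algebras}
The two-step nilpotent Lie algebra of \S\ref{sec:K} is classical. Getzler \cite{Get} computed its homology in the symplectic case, in connection with configuration spaces of surfaces. Its chain complex is dual to the Littlewood complexes of Sam--Snowden--Weyman \cite{SSW}, and for $\rho=1$ it gives the matching complex studied by Bouc \cite{Bou}. We use Kostant's theorem to study this homology as a module over the exterior algebra of the center.

\subsubsection*{Twisted commutative algebras}
Theorem~\ref{thm:syz} plays the role that the bounds of Church--Ellenberg \cite{CE} and Gan--Li \cite{GL} play for FI-modules. Ho raises the need for bounds of this kind in \cite[\S5.6]{Ho}. Evaluating on super vector spaces and specializing to an odd form are ideas from \cite{NSS}, and the use of Bott's theorem on projective space is modeled on Sam--Snowden \cite{SS}. We do not use Noetherianity.

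\subsection{An outline of the results}
From now on, $M$ is the interior of a compact connected oriented smooth $n$-manifold with nonempty boundary, $n\geq2$, and coefficients lie in a field of characteristic zero. Let $\rho$ be the rank of the intersection form on $H_{n/2}(M)$, with $\rho=0$ for odd $n$. Put
\[
\cA(M)=\bigoplus_{c,k}H_c(\PConf_kM).
\]
We call $c$ the \emph{degree} and $k$ the \emph{weight}. Let $\cO_w$ be the free graded-commutative twisted algebra on $H_{(n-1)(w-1)}(\PConf_w\mathbb R^n)$. Inserting configurations near a chosen end makes $\cA(M)$ a module over $\cO_{\leq m}=\bigotimes_{w\leq m}\cO_w$, for $1\leq m\leq\infty$. Its minimal generators are
\[
\cG_m(M)=\cA(M)/(\cO_{\leq m})_+\,\cA(M).
\]
Note that $\cO_{\leq\infty}=\cA(\mathbb R^n)$. For $m=\infty$ we read $m/(m+1)$ as $1$.

\begin{thm}\label{thm:main}
Let $s\geq1$ be such that $H_j(M)=0$ for $0<j<s$.
\begin{enumerate}
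\item[(a)] If $m=1$, or $2s<n$, or $\rho=0$, then $\cG_m(M)_{c,k}=0$ for $c<bk$, with $b$ as in \eqref{eq:b}.
\item[(b)] In the remaining case $m\geq2$, $n=2s$ and $\rho>0$. Put $i=2c-(n-1)k$. Then $\cG_m(M)_{c,k}=0$ for $i<0$. For each $i\geq0$, the largest $k$ with $\cG_m(M)_{c,k}\neq0$ satisfies
\[
\frac{i^2}{2\rho-1}\ \leq\ k\ \leq\ \frac{4i^2}{\rho}+3i.
\]
In particular, \eqref{eq:b} fails for every $b>(n-1)/2$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:sample} is the case $n=2$, $\rho=2g$.

For $d\geq2$, let $\cW[d]_i$ be the part of $\cG_{d-1}(M)$ on the line $dc-(n-1)(d-1)k=i$. It is an $\cO_d$-module, and its minimal generators form the part of $\cG_d(M)$ on the same line. Miller--Wilson \cite[Conjecture 3.31]{MW} predict that these modules are finitely generated, with an explicit range, when $M$ is sufficiently highly connected. We take the connectivity hypothesis in the form
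\begin{equation}\label{eq:conn}
H_j(M)=0\text{ for }0<j<s,\qquad sd>(n-1)(d-1).
\end{equation}
It says that the positive-degree classes of $M$ have larger slope $c/k$ than the generators of $\cO_d$. Every connected surface satisfies it.

\begin{thm}\label{thm:MW}
Let $d\geq2$ and assume \eqref{eq:conn}.
\begin{enumerate}
\item[(a)] If $\rho=0$, then $\cW[d]_i$ is free and is generated in weights at most
\[
i\cdot\max\Big(\frac{d+1}{n-1},\ \frac1{sd-(n-1)(d-1)}\Big).
\]
\item[(b)] If $\rho>0$ and $d=2$, then $\cW[2]_i$ is finitely generated. For $i\geq0$ its generation degree lies between $i^2/(2\rho-1)$ and $4i^2/\rho+3i$.
\item[(c)] If $\rho>0$ and $d\geq3$, then $M$ is a surface of genus $g\geq1$. The module $\cW[3]_i$ is not finitely generated for any $i>2g$. For $d\geq4$, the module $\cW[d]_i$ is not finitely generated for any $i$.
\end{enumerate}
\end{thm}

So under \eqref{eq:conn}, a range linear in $i$ exists if and only if the intersection form vanishes. We do not determine the leading constant in (b). We also do not treat nonorientable manifolds, singular spaces or positive characteristic.

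\subsection{An outline of the paper}
In \S\ref{sec:prelim} we fix notation and construct a small Lie model for the module $\cA(M)$. In \S\ref{sec:syz} we prove the bound on syzygies. In \S\ref{sec:K} we study the part of the model that sees the intersection form. The theorems above are proved in \S\ref{sec:stab}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Our statements are unaffected by field extension, so we work over $\C$. An \emph{FB-module} $F$ is a sequence of representations $F_k$ of the symmetric groups $S_k$ in graded, or super, vector spaces. We identify it with the polynomial functor
\[
V\mapsto F(V)=\bigoplus_k(F_k\otimes V^{\otimes k})_{S_k}
\]
on finite-dimensional super vector spaces. Evaluation is exact and preserves tensor products. All symmetric algebras obey the Koszul sign rule.

A partition $\lambda$ \emph{occurs} in $F$ if the corresponding Specht module occurs in $F_{|\lambda|}$. It contributes the Schur functor $\mathbf S_\lambda$ on purely even spaces, and $\mathbf S_{\lambda'}$ on purely odd spaces, where $\lambda'$ is the transpose. In particular, a polynomial functor that vanishes on all purely odd spaces is zero.

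\subsection{The theorems of Bott and Kostant}
On the projective space of one-dimensional quotients of $E$, let $\cR$ be the kernel of $E\otimes\cO\to\cO(1)$. Bott's theorem \cite[\S4.1]{Wey} implies, for a partition $\mu$ and $j\geq1$, that
\begin{equation}\label{eq:bott}
H^j(\mathbf S_\mu\cR(m))\neq0\quad\Longrightarrow\quad m+j<\mu_j.
\end{equation}

Let $\mathfrak l\oplus\fk$ be a standard parabolic subalgebra of a semisimple Lie algebra, with nilradical $\fk$. Let $\delta$ be half the sum of the positive roots. Kostant's theorem \cite[Theorem 5.14]{Kos}, dualized, says that each irreducible $\mathfrak l$-summand of $H_*(\fk)$ is generated by a lowest weight class $\bigwedge_{\alpha\in\Phi}e_\alpha$ of weight $\delta-w\delta$. Here $w$ lies in the Weyl group, and $\Phi$ is the set of roots $\alpha$ of $\fk$ with $(\alpha,w\delta)<0$.

\subsection{Chevalley--Eilenberg models}
Let $L=\bigoplus_wL_w$ be the free graded Lie algebra in FB-modules on one generator of weight $1$ and degree $n-1$. For a nonunital commutative dg algebra $A$, with $A^j$ placed in degree $-j$, let
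\[
C(A)=\big(\Sym((A\otimes L)[1]),\partial\big)
\]
be the Chevalley--Eilenberg chain complex. It preserves quasi-isomorphisms. We suppress the shift when writing its generators. The following description is well known; see \cite{Get,Knu,Pet} and \cite[\S5.2]{Ho}.

\begin{prop}\label{prop:CE}
For oriented $n$-manifolds $X$, there is an isomorphism $\cA(X)\cong H_*(C(\Omega_c^*(X)))$. It is natural for oriented open embeddings and takes disjoint unions to tensor products.
\end{prop}
\begin{proof}
We recall the construction, since we need its naturality. The weight $k$ part is a sum over set partitions $\pi$ of $\{1,\dots,k\}$. By the K\"unneth theorem we may replace the factor $\Omega_c^*(X)^{\otimes\pi}$ by $\Omega_c^*(X^\pi)$. This gives the compactly supported sections of a complex of fine sheaves on $X^k$.

The stalk at a point is quasi-isomorphic to a tensor product over the blocks $I$ of coinciding coordinates. The factor for $I$ is the weight $|I|$ part of the Chevalley--Eilenberg complex of a free Lie algebra, which is acyclic for $|I|>1$. So the complex resolves the extension by zero of $\C[nk]$ from $\PConf_kX$, and Poincar\'e duality applies. Each step is compatible with open embeddings and disjoint unions.
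\end{proof}

\begin{prop}\label{prop:model}
There is a commutative dg algebra $A$ in degrees $1,\dots,n$, with $H^*(A)=H_c^*(M)$, and an element $\omega\in A^n$ representing the top class, such that $\cA(M)\cong H_*(C(A))$ and $\cO_w$ acts as multiplication by $\Sym((\omega\otimes L_w)[1])$.

If $H_j(M)=0$ for $0<j<s$ and $2s\geq n$, we may take
\[
A=H_c^*(M)=\C\omega\oplus H\oplus P.
\]
Here $H$ has dimension $\rho$ and degree $n/2$, the product $H\otimes H\to\C\omega$ is nondegenerate, and $P$ annihilates $A$.
\end{prop}
\begin{proof}
Write $M=\overline M\cup(\partial\overline M\times[0,\infty))$, and let $\partial_0$ be the boundary component of the chosen end. The stabilizing embedding identifies $M$ with $M'=\overline M\cup(\partial\overline M\times[0,1))$, and $\mathbb R^n$ with a ball $U\subset\partial_0\times(1,\infty)$. Put $W=\operatorname{int}\overline M\cup(\partial_0\times[0,1))$. Choose $\omega\in\Omega^n_c(U)$ and $\omega'\in\Omega^n_c(W)$ of integral $1$. Choose $\eta$, compactly supported in $\operatorname{int}\overline M\cup(\partial_0\times[0,\infty))$, with $d\eta=\omega-\omega'$. Note that $\eta\wedge\eta=0$.

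Suppose $A'\subset\Omega_c^*(M')$ is a quasi-isomorphic dg subalgebra in positive degrees, containing $\omega'$ and $\eta A'$. Then $A=A'\oplus\C\eta\oplus\C\omega$ is a quasi-isomorphic dg subalgebra of $\Omega_c^*(M)$. The inclusion $\C\omega\times A'\to A$ models $U\sqcup M'\to M$, so the action is as claimed by Proposition~\ref{prop:CE}. For the first assertion, let $A'$ consist of $\Omega_c^{\geq2}(M')$ and a complement of the exact forms in $\Omega^1_c(M')$.

For the second, Poincar\'e duality shows that the map $H_c^j(M)\to H^j(M)$ is zero unless $j=s=n/2$. Let $P$ be its kernel in degrees less than $n$, and let $H$ be a complement to the radical of the intersection form. The space $P$ comes from $H^{*-1}(\partial\overline M)$. So we may represent it by forms $\phi(t)\,dt\wedge\alpha$, with $\alpha$ closed on $\partial\overline M$ and $\phi$ supported in $(0,1)$. In degree $1$ we subtract a constant to make $\alpha$ vanish on $\partial_0$. Represent $H$ by forms supported in $\operatorname{int}\overline M$. Then $P$ annihilates $P$, $H$, $\eta$ and $\Omega_c^{n-1}(W)$.

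We claim that there is a subspace $B\subset\Omega^{n-1}_c(W)$, on which $d$ is injective, such that $Y=H\oplus B\oplus\C\eta$ satisfies
\[
Y\cdot Y\subset dB\oplus\C\omega',\qquad \int\beta\wedge y=0\quad(\beta\in B\oplus\C\eta,\ y\in Y).
\]
If $n>2$, take any complement of the closed forms; the products $\beta\wedge y$ vanish for degree reasons.

If $n=2$, first change $\eta$ by an element of $H$ to make it orthogonal to $H$. Then build $B$ from $0$, one vector at a time. For $y,y'$ in the current $Y$, the form $y\wedge y'-(\int y\wedge y')\omega'$ equals $d\beta$ for some $\beta\in\Omega_c^1(W)$. If it is not yet in $dB$, change $\beta$ by a closed form to make it orthogonal to $Y$, and adjoin it to $B$. This change is possible because no nonzero $y=h+\beta_0+a\eta\in Y$ is orthogonal to all closed forms in $\Omega_c^1(W)$. Indeed, pairing with exact forms would give $0=dy|_W=d\beta_0-a\omega'$. Hence $a=0$ and $\beta_0=0$, and then $h=0$ by nondegeneracy. Countably many steps prove the claim.

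Now take $A'=P\oplus H\oplus B\oplus dB\oplus\C\omega'$. The forms in $B\oplus\C\eta$ and their differentials span an acyclic ideal of $A$, with quotient $H_c^*(M)$.
\end{proof}

A class of $H_j(M)\cong H_c^{n-j}(M)$ tensored with $L_w$ gives generators of $C(H_c^*(M))$ in bidegree
\begin{equation}\label{eq:bideg}
(c,k)=(j+(n-1)(w-1),\ w).
\end{equation}

\section{Syzygies over $\bigwedge(\Sym^2)$}\label{sec:syz}

Let $R(V)$ be the free supercommutative algebra on symbols $x(a,b)$, for $a,b\in V$, which are bilinear, supersymmetric, and of parity $|a|+|b|+1$. For purely even $V$ it is $\bigwedge(\Sym^2V)$. For even $n$ we have $R=\cO_2$. We consider $R$-modules in FB-modules. The free modules $R\otimes F$ are projective. We write $\Tor_p(Z)=\Tor_p^R(Z,\C)$.

\subsection{Slices}
Let $T=\C v\oplus\C u$, with $v$ even and $u$ odd, so that $x(u,u)=0$. Consider the map $R(V\oplus T)\to R(V)$ which is the identity on $R(V)$, sends $x(u,v)$ to $1$, and kills $x(v,v)$ and $x(T,V)$. The \emph{slice} of an $R$-module $Z$ is the $R$-module
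\[
(\Sigma Z)(V)=R(V)\otimes_{R(V\oplus T)}Z(V\oplus T).
\]
It is a direct sum of submodules $\Sigma_aZ$, where $a$ is the weight in $v$ minus the weight in $u$. If $F$ has weights at most $D$, then $\Sigma_a(R\otimes F)$ is free on generators of weight at most $D-|a|$.

\begin{lem}
The functor $\Sigma$ is exact.
\end{lem}
\begin{proof}
Let $G\subset\GL(V\oplus T)$ be the supergroup of maps
\[
u\mapsto cu,\qquad v\mapsto v+\gamma u,\qquad b\mapsto b+\phi(b)\quad(b\in V),
\]
where $\phi:V\to T$. A point of $\Spec R(V\oplus T)$ with values in a supercommutative algebra is an odd supersymmetric form $\xi$. If $\xi(u,v)$ is invertible, a unique element of $G$ transforms $\xi$ into a form with $\xi(u,v)=1$ and $\xi(v,v)=\xi(T,V)=0$. So the action identifies $G\times\Spec R(V)$ with the open set where $x(u,v)$ is invertible. Hence there is a natural isomorphism
\[
Z(V\oplus T)[x(u,v)^{-1}]\cong\C[G]\otimes(\Sigma Z)(V),
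\]
and the left side is exact in $Z$.
\end{proof}

\subsection{Regularity}
Define
\[
\alpha_v(Z)=\sup(\lambda_{p+1}-p),\qquad \alpha_u(Z)=\sup(\lambda'_{p+1}-p),
\]
where the suprema run over $p\geq0$ and all $\lambda$ occurring in $\Tor_p(Z)$. Taking $p=0$, we see that they bound the number of columns and of rows of the generators of $Z$.

\begin{prop}\label{prop:step}
Let $Z$ be the kernel of a map between finitely generated free $R$-modules. Then
\[
\alpha_u(Z)\leq\sup_a\big(\alpha_v(\Sigma_aZ)-a\big),\qquad
\alpha_v(Z)\leq2+\sup_a\big(\alpha_u(\Sigma_aZ)+a\big).
\]
\end{prop}
\begin{proof}
Let $(e,f,\tau,\sigma)$ be either $(u,v,0,1)$ or $(v,u,2,-1)$. Let $\ell$ be an integer with
\[
\ell\geq\tau+\alpha_f(\Sigma_aZ)-\sigma a\quad\text{for all }a.
\]
We must show that $\alpha_e(Z)\leq\ell$.

\emph{Step 1: passing to projective space.}
Let $V'=V''\oplus\C f$ be purely of the parity of $f$ and of dimension at least $2$. Put $V=V'\oplus\C e=V''\oplus T$, and grade everything by the weight in $e$. Then $R(V)=S\otimes B$. Here $S=\Sym(x(e,V'))$ is a standard graded polynomial ring. The algebra $B$ is the finite-dimensional exterior algebra on $x(V',V')$ and $x(e,e)$, and it lies in degrees $0$ and $\tau$.

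Choose a free resolution $P_\bullet\to Z$ and put $G_\bullet=P_\bullet(V)/B_+P_\bullet(V)$. The powers of $B_+$ give a finite filtration of $P_\bullet(V)$, whose quotients are sums of copies of $G_\bullet$ and $G_\bullet(-\tau)$. Sheafify on $\mathbb P=\operatorname{Proj}S$. The homology sheaf $\mathcal T_p$ of $\widetilde G_\bullet$ is associated with $\Tor_p^B(Z(V),\C)$. It is coherent and $\GL(V')$-equivariant, hence locally free. So taking fibers of $\widetilde G_\bullet$ commutes with homology.

At the point where $x(u,v)=1$ and $x(e,V'')=0$, the fiber of $\widetilde G_\bullet$ is $(\Sigma P_\bullet/R_+\Sigma P_\bullet)(V'')$. Since $\Sigma$ is exact, the fiber of $\mathcal T_p$ is $\bigoplus_a\Tor_p(\Sigma_aZ)(V'')$. The fibers of $\cR$ and $\cO(1)$ are $V''$ and $V'/V''$. The torus scaling $f$ acts on the $a$-th summand with weight $\sigma a$, because we dehomogenize by $x(u,v)$. Therefore $\mathcal T_p$ has a filtration with quotients
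\[
\mathbf S_\mu\cR(\sigma a),\qquad \mu_{p+1}\leq\alpha_f(\Sigma_aZ)+p.
\]

\emph{Step 2: a vanishing statement.}
Let $j\geq1$ and $\tau'\in\{0,\tau\}$. If $H^{j+p}(\mathbf S_\mu\cR(\sigma a+\ell-\tau'-j))$ were nonzero for one of these quotients, then \eqref{eq:bott} would give
\[
\sigma a+\ell-\tau'+p<\mu_{j+p}\leq\mu_{p+1}\leq\alpha_f(\Sigma_aZ)+p.
\]
This contradicts the choice of $\ell$. The hypercohomology spectral sequence and the filtration above now give $H^j(\widetilde{Z(V)}(\ell-j))=0$ for all $j\geq1$.

Since $Z(V)$ is the kernel of a map of free $S$-modules, it equals $\bigoplus_mH^0(\widetilde{Z(V)}(m))$. So it has Castelnuovo--Mumford regularity at most $\ell$, and $\Tor_p^S(Z(V),\C)$ lies in degrees at most $\ell+p$; see \cite[Chapter 4]{Eis}. Let $R^\circ=S\otimes R(V')$. As $R(V')$ lies in degree $0$, the change of rings spectral sequence gives
\begin{equation}\label{eq:reg}
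\Tor_p^{R^\circ}(Z(V),\C)_m=0\quad\text{for }m>\ell+p.
\end{equation}

\emph{Step 3: the case $e=u$.}
Here $R^\circ=R(V)$. If $\lambda$ occurs in $\Tor_p(Z)$ and $V'$ is large, then $\mathbf S_\lambda(V)$ is nonzero in degree $\lambda'_1$. Hence $\lambda'_{p+1}\leq\lambda_1'\leq\ell+p$.

\emph{Step 4: the case $e=v$.}
For any super vector space $V'$, define $R^\circ\subset R(V'\oplus\C v)$ as the subalgebra generated by $x(v,V')$ and $x(V',V')$. The left side of \eqref{eq:reg} is then a polynomial functor of $V'$. It vanishes on purely odd spaces, so \eqref{eq:reg} holds for all $V'$.

We have $R(V)\otimes_{R^\circ}\C=\bigwedge(x(v,v))$, which is an extension of $\C$ by $\C(-2)$. The long exact sequence gives $\GL(V')$-equivariant injections
\[
\Tor_p(Z)(V)_m\hookrightarrow\Tor_{p-1}(Z)(V)_{m-2}\qquad(m>\ell+p).
\]
Suppose that $\lambda$ occurs in $\Tor_p(Z)$ and $\lambda_{p+1}>\ell+p$. Take $V$ purely even with basis $v_1,v_2,\dots$, and apply these injections with $v=v_1,\dots,v_{p+1}$ in turn. Each one preserves the weights in the other basis vectors. So the nonzero $\lambda$-weight space of $\Tor_p(Z)(V)$ embeds in $\Tor_{-1}(Z)(V)=0$, a contradiction.
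\end{proof}

\subsection{The bound on generators}
\begin{thm}\label{thm:syz}
Let $Z$ be the kernel of a map $R\otimes F\to R\otimes F'$ of finitely generated free modules, where $F$ has weights at most $D$. Suppose that $\Sigma^rZ$ is a direct summand of $\Sigma^r(R\otimes F)$. Then every partition occurring in $Z/R_+Z$ has at most $D+r+1$ rows and at most $D+r+1$ columns.
\end{thm}
\begin{proof}
We show by induction on $r$ that
\[
\alpha_u(Z)\leq D+2\lfloor r/2\rfloor,\qquad\alpha_v(Z)\leq D+2\lceil r/2\rceil.
\]
If $r=0$, then $\Tor_0(Z)$ is a summand of $F$ and the higher groups vanish. If $r>0$, each $\Sigma_aZ$ satisfies the hypotheses with $r-1$ and $D-|a|$ in place of $r$ and $D$. Now apply Proposition~\ref{prop:step}.
\end{proof}

\section{The Lie algebra of the intersection form}\label{sec:K}

Assume that $n=2s$, that $H_j(M)=0$ for $0<j<s$, and that $\rho>0$. Let $A=\C\omega\oplus H\oplus P$ be as in Proposition~\ref{prop:model}. The \emph{excess} of an element of bidegree $(c,k)$ is $2c-(n-1)k$. The differential lowers it by $2$. We write $X_{(i)}$ for the part of $X$ of excess $i$.

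\subsection{The complex $K$ and its slices}
Consider the Lie subalgebra $\fk=(H\otimes L_1)\oplus(\omega\otimes L_2)$ of $A\otimes L$. Its Chevalley--Eilenberg complex is the complex of free $R$-modules
\[
K=R\otimes\Sym((H\otimes L_1)[1]).
\]
The excess counts the factors from $H\otimes L_1$. The remaining summands of $A\otimes L$ form an ideal, so $K$ is a retract of $C(A)$. The projection kills $(\cO_w)_+$ for $w\neq2$. We obtain a surjection
\begin{equation}\label{eq:retract}
\cG_\infty(M)\twoheadrightarrow H_*(K)/R_+H_*(K).
\end{equation}

\begin{lem}\label{lem:slice}
The complex $\Sigma^rK$ has no homology in excess less than $\rho r$.
\end{lem}
\begin{proof}
By the definition of $\Sigma$, we have $\Sigma K=K\otimes J$. Here $J=\bigwedge H\otimes\Sym H$ is generated by $H\otimes L_1(T)$, and its differential is contraction with the form. This is a dual Koszul complex, with homology $\bigwedge^\rho H$ in excess $\rho$. Finally, $\Sigma^rK=K\otimes J^{\otimes r}$.
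\end{proof}

\subsection{The size of homology classes}
Evaluate on a large vector space $E$ with basis $e_1,e_2,\dots$, placed in parity $s+1$. Then $\fk$ becomes the ordinary Lie algebra
\[
(H\otimes E)\oplus\Sym^2E\quad(s\text{ odd}),\qquad (H\otimes E)\oplus\textstyle\bigwedge^2E\quad(s\text{ even}).
\]
Put $\varepsilon=1$ in the first case and $\varepsilon=-1$ in the second. This is the nilradical of the stabilizer of $E$ in $\mathfrak{sp}(E\oplus H\oplus E^*)$, respectively $\mathfrak{so}(E\oplus H\oplus E^*)$. The Levi factor is $\mathfrak{gl}(E)\times\mathfrak h$, where $\mathfrak h$ preserves the form on $H$. The roots of $\fk$ are $\epsilon_a+\chi$, for the $\rho$ weights $\chi$ of $H$, and $\epsilon_a+\epsilon_b$, where $a=b$ is allowed only if $\varepsilon=1$.

In this section partitions label representations of $\GL(E)$. For even $s$ they are the transposes of those occurring in the FB-module.

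\begin{lem}\label{lem:size}
Suppose that $\mathbf S_\kappa E$ occurs in $H_*(K)_{(j)}$ and that $\kappa$ has at most $B$ rows, where $B>j$. Then $|\kappa|\leq j+2jB/\rho$.
\end{lem}
\begin{proof}
By Kostant's theorem, $\kappa$ is the $E$-part of the sum of the roots in a set
\[
\Phi=\{\alpha\text{ a root of }\fk:(\alpha,\xi)>0\},
\]
for some $\xi$. Let $\beta_a$ be the number of roots $\epsilon_a+\chi$ in $\Phi$, so that $\sum\beta_a=j$. View the roots $\epsilon_a+\epsilon_b\in\Phi$ as the edges of a graph, and let $p$ be their number. Then $|\kappa|=j+2p$, and at most $B$ vertices lie on edges.

If $ab$ is an edge, then for each $\chi$ at least one of $\epsilon_a+\chi$ and $\epsilon_b-\chi$ lies in $\Phi$. Hence $\beta_a+\beta_b\geq\rho$. Suppose $q$ vertices have $\beta_a=\rho$, and put $j'=j-\rho q$. At most $qB$ edges meet these vertices.

Any other edge has $1\leq\beta_a,\beta_b\leq\rho-1$, so $\beta_a\beta_b\geq\rho-1\geq\rho/2$. If it is a loop, then $\binom{\beta_a+1}2\geq\beta_a\geq\rho/2$. Summing over the remaining vertices, the number of these edges is at most
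\[
\frac2\rho\Big(\sum_{a<b}\beta_a\beta_b+\sum_a\binom{\beta_a+1}2\Big)=\frac{j'(j'+1)}\rho\leq\frac{j'B}\rho .
\]
Thus $p\leq jB/\rho$.
\end{proof}

\subsection{Indecomposable classes}
Let $q,y\geq0$, with $y=0$ if $\rho=1$. Choose a basis of $H$ which, if $\rho\geq2$, contains an isotropic vector $\sbb$. Define
\[
z_{q,y}=\prod_{a\leq q}\ \prod_h(h\otimes e_a)\cdot\prod_{q<b\leq q+y}(\sbb\otimes e_b)\cdot\prod_{a\leq q,\ a\leq b\leq q+y}x(e_a,e_b).
\]
Here $h$ runs over the basis, and factors with $a=b$ are omitted if $\varepsilon=-1$. This monomial has excess and weight
\begin{equation}\label{eq:z}
i=\rho q+y,\qquad k=i+2qy+q(q+\varepsilon).
\end{equation}

\begin{prop}\label{prop:indec}
The element $z_{q,y}$ is a cycle, and its class in $H_*(K)/R_+H_*(K)$ is nonzero.
\end{prop}
\begin{proof}
The bracket of two factors is a multiple of a factor that is already present, and all factors are odd. So $z_{q,y}$ is a cycle. It does not appear in the boundary of any monomial. Indeed, for each of its factors $x(e_a,e_b)$ with $a\leq q$, all the $h\otimes e_a$ are already present. So its homology class is nonzero. This settles the case $q=0$, and we assume $q\geq1$.

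The element $z_{q,y}$ is a highest weight vector for $\mathfrak{gl}(E)$, and for a Borel subalgebra of $\mathfrak h$ preserving $\C\sbb$. It generates an irreducible representation $\mathbf S_\kappa E\otimes U$, where
\[
\kappa=\big((\rho+\varepsilon+q+y)^q,\ (q+1)^y\big).
\]

Now let $\mathbf S_\nu E\otimes U$ be any summand of $H_*(K)$ with the same $U$. Choose the positive roots so that its lowest weight $\theta$ has coordinates $\nu_1\geq\nu_2\geq\cdots$ along $\epsilon_1,\epsilon_2,\dots$. The corresponding coordinates of $\delta$ are $\delta_a=a+(\rho+\varepsilon-1)/2$. Kostant's theorem gives $|\delta-\theta|=|\delta|$. Therefore the number
\[
\sum_a\big((\nu_a-\delta_a)^2-\delta_a^2\big)=\sum_{\square\in\nu}\big(2\operatorname{ct}(\square)-\rho-\varepsilon\big)
\]
depends only on $U$. Here the content $\operatorname{ct}$ of a box is its column index minus its row index.

Suppose the class of $z_{q,y}$ lies in $R_+H_*(K)$. By Pieri's rule, some such $\nu$ is obtained from $\kappa$ by removing a strip of two boxes, horizontal if $\varepsilon=1$ and vertical if $\varepsilon=-1$. Their contents must add up to $\rho+\varepsilon$. The corner in row $q$ has content $\rho+\varepsilon+y$. If $y>0$, the corner in row $q+y$ has content $1-y$. There are three possibilities.
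\begin{itemize}
\item Both corners are removed. The sum is $\rho+\varepsilon+1$.
\item Both boxes lie in the first $q$ rows. The sum is $2\rho+2y+\varepsilon>\rho+\varepsilon$.
\item Both lie in the last $y$ rows. The sum is $1-2y$ with $y\geq1$, or $3-2y$ with $y\geq2$, so it is negative.
\end{itemize}
None of these sums equals $\rho+\varepsilon$.
\end{proof}

\section{Representation stability for ordered configuration spaces}\label{sec:stab}

Let $A$ be as in Proposition~\ref{prop:model}. As a complex, $A=\C\omega\oplus\ker(\int)$. Since $\omega\otimes L_1$ is central and brackets have weight at least $2$, it is a direct factor of the dg Lie algebra $A\otimes L$. Hence
\[
C(A)=\cO_1\otimes\overline C,\qquad\cG_1(M)=H_*(\overline C),
\]
where $\overline C$ is the Chevalley--Eilenberg complex of the other factor.

\subsection{The linear range}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
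Filter $\overline C$ by the number of factors. The first page is free commutative on the generators \eqref{eq:bideg} with $(j,w)\neq(0,1)$. These have slope $c/k\geq\min((n-1)/2,s)$, which proves the case $m=1$. If $2s<n$, then $b=s$ for every $m$, and $\cG_m(M)$ is a quotient of $\cG_1(M)$. So this case follows too.

If $2s\geq n$ and $\rho=0$, we may take $A$ with zero product and differential. Then $\cA(M)$ is free commutative on the generators \eqref{eq:bideg}, so it is free over $\cO_{\leq m}$. The quotient $\cG_m(M)$ is generated by those with $j\geq s$, or with $j=0$ and $w>m$. All of these have slope at least $b$.
\end{proof}

\subsection{The quadratic range}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
There are surjections $\cG_2(M)\to\cG_m(M)\to\cG_\infty(M)$. So it is enough to prove the lower bound for $m=\infty$ and the vanishing statements for $m=2$.

\emph{The lower bound.}
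Put $\gamma=2\rho-1$ and write $i=\gamma q+\gamma_0$ with $0\leq\gamma_0<\gamma$. Let $y=i-\rho q$, which is nonnegative and is zero if $\rho=1$. By \eqref{eq:retract} and Proposition~\ref{prop:indec}, the class $z_{q,y}$ is nonzero in $\cG_\infty(M)$. By \eqref{eq:z}, its weight is
\[
k=i+\varepsilon q+\frac{i^2-\gamma_0^2}{\gamma}\geq\frac{i^2}\gamma,
\]
because $i-q\geq\gamma_0\geq\gamma_0^2/\gamma$.

\emph{The upper bound.}
Take $A=\C\omega\oplus H\oplus P$. As an $R$-module, $\overline C=K\otimes N$, where $N$ is free commutative on $\omega\otimes L_{\geq3}$, $H\otimes L_{\geq2}$ and $P\otimes L$. By \eqref{eq:bideg}, the space $\omega\otimes L_w$ has excess $(n-1)(w-2)$, while $(H\oplus P)\otimes L_w$ has excess at least $1+(n-1)(w-1)$. So $N_{(e)}$ is finite-dimensional, and its weights are at most $3e$ if $n=2$ and at most $e$ if $n\geq4$. In particular $\overline C_{(i)}=0$ for $i<0$, and $\overline C_{(0)}=R$. This settles $i\leq0$, so let $i\geq1$.

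Every term of $\partial$ other than the differential of $K$ lowers the excess of the factor in $N$. Hence the submodules $\overline C^{\leq e}=K\otimes\bigoplus_{e'\leq e}N_{(e')}$ are subcomplexes, with successive quotients $K\otimes N_{(e)}$.

Let $\lambda$ occur in $\cG_2(M)_{(i)}$. Let $e\leq i$ be the largest integer such that $\lambda$ occurs in $H_*(K)_{(i-e)}\otimes N_{(e)}$. Then $\lambda$ does not occur in $H_*(\overline C/\overline C^{\leq e})_{(i)}$. Let $Z$ be the module of cycles in $\overline C^{\leq e}_{(i)}$. The map $Z\to H_*(\overline C)_{(i)}$ is surjective on $\lambda$-isotypic parts, so $\lambda$ occurs in $Z/R_+Z$.

The module $\overline C^{\leq e}_{(i)}$ is free on generators of weight at most
\[
D=i+2e\quad(n=2),\qquad D=i\quad(n\geq4).
\]
Put $r=\lceil(i-1)/\rho\rceil$. The complex $\Sigma^r\overline C^{\leq e}$ is filtered with quotients $\Sigma^rK\otimes N_{(e')}(-\oplus T^{\oplus r})$. By Lemma~\ref{lem:slice} it is exact in excess at most $i-2$. Thus
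\[
0\to\Sigma^rZ\to\Sigma^r\overline C^{\leq e}_{(i)}\to\Sigma^r\overline C^{\leq e}_{(i-2)}\to\cdots\to0
\]
is exact. The terms after $\Sigma^rZ$ are projective, so the sequence splits. By Theorem~\ref{thm:syz}, $\lambda$ has at most $B=D+r+1$ rows and columns.

By the choice of $e$, the diagram of $\lambda$ contains a diagram $\kappa$ occurring in $H_*(K)_{(i-e)}$, with $|\lambda|-|\kappa|$ a weight of $N_{(e)}$. Both $\kappa$ and $\kappa'$ have at most $B$ rows, so Lemma~\ref{lem:size} gives
\[
|\lambda|\leq D+2(i-e)B/\rho.
\]
Now $r+1\leq i/\rho+2(1-1/\rho)$ and $4\rho^{-1}(1-\rho^{-1})\leq1$. Therefore
\[
|\lambda|\leq D+(i-e)+\frac{2(i-e)}\rho\Big(D+\frac i\rho\Big).
\]
For $n\geq4$ this is at most $2i+4i^2/\rho$. For $n=2$ we have $\rho\geq2$, so it is at most
\[
3i+\frac2\rho(i-e)\Big(\frac{3i}2+2e\Big)\leq3i+\frac{49}{16}\cdot\frac{i^2}\rho .
\]
Finally, the classes in the lower bound have slopes tending to $(n-1)/2$, so \eqref{eq:b} fails for larger $b$.
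\end{proof}

For example, on the once-punctured torus the class $z_{2,2}$ lies in $H_{13}(\PConf_{20}M)$. It is indecomposable, although $13<\frac23\cdot20$.

\subsection{The failure of higher stability for surfaces}
To disprove finite generation we need infinitely many indecomposable classes on a single line. We obtain them by adding one factor of arbitrary weight to $z_{1,y}$.

\begin{prop}\label{prop:surface}
Let $M$ be a surface of genus $g\geq1$. For all $p,w\geq1$, the group $\cG_\infty(M)_{k-p,k}$ is nonzero when $k=3p+2g+w$.
\end{prop}
\begin{proof}
Put $y=p-1$. Evaluate on a purely even space with basis $v,v_1,\dots,v_y,f_1,\dots,f_w$. These vectors are odd in $L$. Let $\ell$ be a nonzero multilinear Lie word in the $f_j$, and let $t=\operatorname{ad}_v$. Then $\operatorname{ad}_{[v,v]}=2t^2$ and $[[v,v],v]=0$. Choose a symplectic basis of $H$ in which $\sbb$ pairs only with $\sa$, and put
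\[
\theta=x(v,v)\prod_{h\neq\sa}(h\otimes v),\qquad\pi_j=(\sbb\otimes v_j)(\omega\otimes tv_j),\qquad\pi=\prod_j\pi_j.
\]
Thus $z_{1,y}=\pm\theta\,(\sa\otimes v)\,\pi$.

Let $\Omega\subset C(A)$ be the subalgebra generated by $\sbb\otimes L$ and $\omega\otimes L$. For $F\in\Omega$ we have
\[
\partial(\theta\,(\sa\otimes v)F)=\pm\theta\,D_1F,\qquad
\partial(\theta\,(\sa\otimes[v,v])F)=\pm\theta\,D_2F.
\]
Here $D_1$ and $D_2$ are derivations of $\Omega$ which kill $\omega\otimes L$ and satisfy
\[
D_1(\sbb\otimes u)=\pm\,\omega\otimes tu,\qquad D_2(\sbb\otimes u)=\pm2\,\omega\otimes t^2u.
\]
The derivation $D_1$ is even. Also $D_1\pi_j=0$, because $\omega\otimes tv_j$ is odd.

Put $G=(\sbb\otimes\ell)\pi$. Then
\[
D_2G=\pm2(\omega\otimes t^2\ell)\pi+\sum_j\pm2(\sbb\otimes\ell)(\omega\otimes t^2v_j)(\omega\otimes tv_j)\prod_{j'\neq j}\pi_{j'}.
\]
The first term is $D_1(\pm2(\sbb\otimes t\ell)\pi)$. For the $j$-th term of the sum, put $\alpha_1=\sbb\otimes\ell$, $\alpha_2=\sbb\otimes tv_j$ and $\alpha_3=\sbb\otimes v_j$, and write $\dot\alpha=D_1\alpha$. The identity
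\[
D_1(\alpha_1\dot\alpha_2\alpha_3+\alpha_1\alpha_2\dot\alpha_3-\dot\alpha_1\alpha_2\alpha_3)=2\alpha_1\dot\alpha_2\dot\alpha_3
\]
shows that this term also lies in the image of $D_1$. Hence $D_2G=D_1F$ with $F=\pm2(\sbb\otimes t\ell)\pi+F'$, where each monomial of $F'$ involves the $f_j$ only through $\sbb\otimes\ell$ or $\omega\otimes t\ell$. For a suitable sign,
\[
z=\theta\,\big((\sa\otimes v)F\pm(\sa\otimes[v,v])G\big)
\]
is a cycle. It has weight $k=3p+2g+w$ and degree $k-p$.

Choose a linear functional on $A\otimes L$ which is $1$ on $\sbb\otimes t\ell$ and is supported on the part of $H\otimes L$ with the multidegree of $t\ell$. It vanishes on $\omega\otimes L$, which contains all brackets. So contraction with it commutes, up to sign, with $\partial$ and with the action of $\cO_{\leq\infty}$. It sends $z$ to $\pm2z_{1,y}$, which is nonzero in $\cG_\infty(M)$ by \eqref{eq:retract} and Proposition~\ref{prop:indec}. Hence $z$ is nonzero in $\cG_\infty(M)$.
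\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Condition \eqref{eq:conn} forces $2s\geq n$. In case (a), freeness was shown in the proof of Theorem~\ref{thm:main}(a). That theorem, with $m=d$, shows that the generators satisfy $i\geq(db-(n-1)(d-1))k$, which is the stated bound. Case (b) is Theorem~\ref{thm:main}(b) with $m=2$, since each weight is finite-dimensional.

In case (c) we have $n=2s$, so \eqref{eq:conn} gives $n/2>2(n-1)/3$. Hence $n=2$. The classes of Proposition~\ref{prop:surface} lie on the line
\[
i=k-dp=2g+w-(d-3)p.
\]
If $d=3$ and $i>2g$, or if $d\geq4$ and $i$ is arbitrary, this equation has a solution $w\geq1$ for every large $p$. So $\cG_\infty(M)$, and therefore $\cG_d(M)$, is nonzero in infinitely many weights on that line.
\end{proof}

\end{document}
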